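\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\lap}{\partial_z\partial_{\bar z}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[A short proof of the big Picard theorem for moduli]
{A short proof of the big Picard theorem for moduli spaces of polarized manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

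\begin{abstract}
Deng, Lu, Sun and Zuo proved the big Picard theorem for the base, possibly singular, of any algebraic family of polarized manifolds with semi-ample canonical bundle and quasi-finite moduli map. We deduce it from a statement in one variable: on a smooth projective family over the punctured disk, a nonzero bounded relative pluricanonical form vanishes identically on only finitely many fibres near the puncture. This statement needs only Griffiths' curvature formula and the Ahlfors--Schwarz lemma. The forms come from Kawamata's positivity theorem and weak semistable reduction, on which the earlier proof also rests. Logarithmic Higgs bundles, the asymptotics of Hodge metrics, the generic Torelli property and Nevanlinna theory drop out of the argument. Algebraic hyperbolicity follows from the same construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

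Viehweg and Zuo \cite{VZ03} showed that a variety carrying a family of canonically polarized manifolds with quasi-finite moduli map contains no entire curve. Popa, Taji and Wu \cite{PTW} extended this to minimal manifolds of general type, and Deng \cite{Den22} to all manifolds with semi-ample canonical bundle. Deng, Lu, Sun and Zuo \cite{DLSZ} then proved the stronger statement that a punctured disk in such a variety has no essential singularity. The purpose of this paper is to give a short proof of their theorem.

The setting is the following. We write $(f:V\to U,\mathcal L)\in\mathcal M_h(U)$ for a smooth projective morphism of complex algebraic varieties, whose fibres are connected with semi-ample canonical bundle, together with a relatively ample line bundle with Hilbert polynomial $h$. It induces a moduli map from $U$ to the coarse moduli space $M_h$. As in \cite[Question~0.2]{VZ03} and \cite{PTW,Den22}, polarizations are taken up to fibrewise numerical equivalence.\footnote{This is the space $P_h$ of \cite[\S7.6]{Vie95}. The convention is needed for the theorem to hold. Without it, twisting a polarization on a fixed curve of genus $2$ by the Poincar\'e bundle would give a quasi-finite moduli map on an abelian surface.} The base $U$ may be singular.

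The proof in \cite{DLSZ} starts from a positivity theorem of \cite{VZ03} and builds two logarithmic Higgs bundles on a compactified birational model of $U$. A comparison map between them gives a Finsler pseudometric. This pseudometric is nonzero by the generic Torelli theorem of \cite{Den22}, and, after a modification along the boundary, it is bounded by the norm estimates of Cattani--Kaplan--Schmid. A criterion proved by Nevanlinna theory then yields the extension. The later treatments and generalizations that we know of, such as \cite{Sun,HR,SZ,She}, keep this scheme. We shall instead test the punctured disk against one rational function at a time, and do all the Hodge theory over the punctured disk itself.

\subsection{The big Picard theorem and Borel hyperbolicity}

For a $\nu$-canonical form $t$ on a compact complex manifold $F$, put
\[
\|t\|:=\Big(\int_F|t|^{2/\nu}\Big)^{\nu/2}.
\]
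A \emph{relative pluricanonical form} on a family $X\to S$ is a holomorphic section $s$ of $K_{X/S}^{\nu}$ for some $\nu\ge1$. It restricts to a form $s_y$ on each fibre $X_y$. We call $s$ \emph{bounded} if $\sup_{y\in S}\|s_y\|<\infty$. A \emph{zero} of $s$ is a point $y$ of the base such that $s_y\equiv0$.

\begin{thmx}[Zeros of bounded forms]\label{A}
Let $X\to\bD^*$ be a smooth projective holomorphic family with connected fibres, and let $s\not\equiv0$ be a bounded relative pluricanonical form on it. Then the zeros of $s$ do not accumulate at the origin.
\end{thmx}

Given a rational function $\varphi$ on $U$, we will find a form $s$ such that $s$ and $\varphi s$ are both bounded. Applied to $(\varphi-c)s$, Theorem~\ref{A} says that on a punctured disk in $U$ the function $\varphi$, unless constant, takes each value $c$ only finitely often near the puncture. This leads to the main theorem of \cite{DLSZ}.

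\begin{thmx}[Big Picard theorem]\label{B}
Let $(f:V\to U,\mathcal L)\in\mathcal M_h(U)$ have quasi-finite moduli map, and let $\bar U$ be any completion of $U$. Then every holomorphic map $\gamma:\bD^*\to U$ extends to a holomorphic map $\bD\to\bar U$. In particular, holomorphic maps from algebraic curves to $U$ are algebraic.
\end{thmx}

\begin{corx}\label{Cor}
If $\bar U$ is projective, every holomorphic map $\bD^p\times(\bD^*)^q\to U$ extends to a meromorphic map $\bD^{p+q}\dashrightarrow\bar U$. Hence $U$ is Borel hyperbolic: holomorphic maps from algebraic varieties to $U$ are algebraic.
\end{corx}

\begin{proof}
We argue as in \cite{DLSZ}, using two theorems of Siu \cite[p.~442, $(*)$, and Theorem~1]{Siu} on maps to projective space. A holomorphic map on $\bD^r\times\bD^*$ that extends on every slice $\{x\}\times\bD^*$ extends meromorphically, and a meromorphic map extends across analytic sets of codimension two. With Theorem~\ref{B}, these give the first assertion. The second follows by resolution of singularities and Chow's theorem.
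\end{proof}

\subsection{Algebraic hyperbolicity}

Over an algebraic curve, the zeros of a bounded form can be counted. This recovers the other theorem of \cite{DLSZ} on these base spaces.

\begin{thmx}[Algebraic hyperbolicity]\label{D}
Let $U$ be as in Theorem~\ref{B}, with a compactification $\bar U\subset\bP^M$. There is $\varepsilon>0$ such that
\[
2g(\bar C)-2+|P|\ \ge\ \varepsilon\deg\bar\gamma^*\mathcal O(1)
\]
for every smooth projective curve $\bar C$, finite set $P\subset\bar C$ and nonconstant morphism $\bar\gamma:\bar C\to\bar U$ with $\bar\gamma(\bar C\setminus P)\subset U$.
\end{thmx}

\subsection{Outline}

Section~\ref{S2} constructs the bounded forms. It quotes two deep results, Kawamata's positivity theorem and weak semistable reduction. Both already underlie the positivity theorem from which \cite{DLSZ} starts (see \cite[\S\S2--4]{VZ03}). Neither is a hyperbolicity statement, as both allow singular fibres and arbitrary projective bases. Section~\ref{S3} attaches a subharmonic function to a bounded form. The main simplification is Lemma~\ref{bound}, where a computation with smooth forms replaces the theory of degenerating Hodge structures. Section~\ref{S4} proves Theorems~\ref{A} and~\ref{B}. Section~\ref{S5}, which is not needed for them, proves Theorem~\ref{D}.

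\subsection{Notation}

We write $\bD$ for the unit disk and $\bD^*=\bD\setminus\{0\}$. A \emph{family} is a smooth projective morphism with connected fibres of dimension $n\ge1$. If $t=G\,(dx)^\nu$ locally, where $dx=dx_1\wedge\dots\wedge dx_n$, then $|t|^{2/\nu}=|G|^{2/\nu}\,i^{n^2}dx\wedge d\bar x$. The number $\|t\|$ is a birational invariant, and $\|ct\|=|c|\,\|t\|$. For $\nu$-canonical forms $t_1,\dots,t_r$, H\"older's inequality gives
\begin{equation}\label{holder}
\|t_1\cdots t_r\|\le\|t_1\|\cdots\|t_r\|.
\end{equation}
The sign $\lesssim$ denotes an inequality up to a positive constant factor.

\subsection{Acknowledgements}

Several ideas used here are borrowed. Taking a root of a relative pluricanonical form, comparing its Higgs iterates with the deformation theory of the original family, and applying the Ahlfors--Schwarz lemma are due to Viehweg and Zuo \cite{VZ03}. The forms in Lemma~\ref{bound} are a Dolbeault version of their comparison map. Offsetting the curvature of each iterate against that of the next goes back to Schumacher \cite{Sch12} and To--Yeung \cite{TY}, and was done for the Viehweg--Zuo bundles by Deng \cite{Den22}. Lemma~\ref{toric} is a crude form of known estimates for fibre integrals \cite{Tak,FT}. The classical identity \eqref{root} is also used in the recent preprint \cite{Ara} on Arakelov inequalities.

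\section{Bounded forms on families of maximal variation}\label{S2}

\subsection{Recollections}

The variation $\Var(f)$ of a fibre space is the least transcendence degree of an algebraically closed field over which its geometric generic fibre is birationally defined. It is \emph{maximal} if it equals the dimension of the base. The next lemma is well known.

\begin{lem}\label{var}
A family as in Theorem~\ref{B} has maximal variation over every irreducible subvariety of $U$.
\end{lem}

\begin{proof}
Otherwise uncountably many fibres $F'$ are birational to one fibre $F$. Since the canonical bundles are nef, each birational map $F\dashrightarrow F'$ is an isomorphism in codimension one. So it identifies the groups $\Pic$ and $\Pic^0$ and the sections of line bundles. A polarized manifold is determined by its section ring. Hence the moduli point of $F'$ is determined by the class of its polarization in the countable group $\Pic(F)/\Pic^0(F)$. This contradicts quasi-finiteness.
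\end{proof}

\begin{thm}[Kawamata]\label{kaw}
Let $p:X\to Y$ be a surjective morphism of projective manifolds with connected fibres. Assume that $p$ has maximal variation and that its geometric generic fibre $F$ is birational to a projective manifold with semi-ample canonical bundle. Then for every divisor $B$ on $Y$ there is $\nu\ge1$ with $H^0(X,\nu K_{X/Y}-p^*B)\ne0$.
\end{thm}

This is the inequality $\kappa(X,K_{X/Y})\ge\kappa(F)+\dim Y$ of \cite[Theorem~1.1]{Kaw}, restated by means of Fujita's lemma \cite[Proposition~1.14]{Mor}.

\begin{thm}[Abramovich--Karu {\cite[Theorem~0.3]{AK}}]\label{ak}
After an alteration of the base and a modification of the total space, a surjective morphism of projective varieties with geometrically integral generic fibre becomes a morphism $p:X\to Y$ of projective varieties with the following properties.
\begin{enumerate}
\item $Y$ is smooth, $X$ is normal, and $p$ is flat with reduced fibres.
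\item There is a reduced divisor $D\subset Y$ such that $p$ is locally analytically a dominant toric morphism of toric varieties, with toric boundaries $\Delta:=p^{-1}(D)$ and $D$.
\end{enumerate}
\end{thm}

The local models are formal in \cite{AK}. They can be taken \'etale, hence analytic, by \cite[Theorem~3.5]{Kat} or \cite[Proposition~3.3]{Dnf}. Note that $p$ is smooth over $Y\setminus D$, and that $p^*D=\Delta$ by (1).

\subsection{Construction of bounded forms}

\begin{lem}\label{toric}
Let $p$ be as in Theorem~\ref{ak}, and let $t$ be a section of $\nu K_{X/Y}-p^*D$ on the smooth locus of $X$. Then $t$ is bounded over $Y\setminus D$.
\end{lem}

\begin{proof}
As $X$ is compact, it suffices to bound the fibre integrals of $|t|^{2/\nu}$ in a small neighbourhood of each point. Take a toric model there, and let $d=\dim Y$. By the Smith normal form, the map of tori is, in suitable coordinates,
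\[
(w_1,\dots,w_{n+d})\longmapsto(w_{n+1}^{a_1},\dots,w_{n+d}^{a_d}),\qquad a_j\ge1 .
\]
Up to a constant, $\eta=\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_n}{w_n}$ is the quotient of the invariant volume forms of the two tori. As a section of $K_{X/Y}$ it therefore has divisor $-\Delta+p^*D=0$. Thus $t=G\eta^\nu$, where $G$ is holomorphic by normality and vanishes on $\Delta$.

The functions $w_i^{\pm1}$ have poles only along $\Delta$. So for $\mu$ large all the $G^\mu w_i^{\pm1}$ are holomorphic, hence bounded near our point. With $\delta=2/(n\mu\nu)$ this gives
\[
|G|^{2/\nu}\lesssim\prod_{i=1}^n\min\big(|w_i|,|w_i|^{-1}\big)^{\delta}.
\]
Each fibre of the map of tori consists of $a_1\cdots a_d$ copies of $(\C^*)^n$. The right side is integrable against $|\eta|^2$ on $(\C^*)^n$, and the integral does not depend on the fibre.
\end{proof}

\begin{prop}\label{forms}
Let $V\to U$ be an algebraic family of maximal variation over an irreducible variety, whose fibres have semi-ample canonical bundle. Let $\varphi\in\C(U)$. Then over some smooth dense Zariski open set $U^\circ$, on which $\varphi$ is regular, there is a relative pluricanonical form $s$ without zeros such that $s$ and $\varphi s$ are bounded.
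\end{prop}

\begin{proof}
Shrink $U$, compactify the family, and apply Theorem~\ref{ak}. We get $p:X\to Y$ and a generically finite dominant map $\tau:Y\dashrightarrow U$. Let $B$ be the sum of $D$ and the polar divisor of $\tau^*\varphi$. Theorem~\ref{kaw}, applied to a resolution of $X$, gives a nonzero section $t$ of $\nu K_{X/Y}-p^*B$ on the smooth locus of $X$. By Lemma~\ref{toric}, both $t$ and $(\tau^*\varphi)t$ are bounded.

Choose $U^\circ$ so small that $\tau$ is finite \'etale over it and that, whenever $\tau(y')=y\in U^\circ$, we have $y'\notin D$, $t_{y'}\ne0$, and the map $X_{y'}\dashrightarrow V_y$ is birational. We may then regard $t_{y'}$ as a form on $V_y$ and set
\[
s_y:=\prod_{\tau(y')=y}t_{y'} .
\]
This form is nonzero and depends holomorphically on $y$. By \eqref{holder}, $s$ is bounded. So is $\varphi s$, as one sees by absorbing $\varphi(y)$ into one of the factors.
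\end{proof}

\begin{lem}\label{pull}
In this situation, let $\gamma:C\to U$ be a holomorphic map from a connected Riemann surface. Assume that $\gamma(C)$ meets $U^\circ$ and that the meromorphic function $u=\varphi\circ\gamma$ is nonconstant. Then for every $c\in\C$, the form $(u-c)\gamma^*s$ extends to a nonzero bounded form on the family $V\times_UC\to C$, with a zero at each point of $u^{-1}(c)$.
\end{lem}

\begin{proof}
The forms $\gamma^*s$ and $(u-c)\gamma^*s$ are defined, nonzero and bounded outside the discrete set $\gamma^{-1}(U\setminus U^\circ)$. A bounded form extends across an isolated fibre. Indeed, write it as $G(z,x)(dx)^\nu$ in local coordinates, with $z$ a coordinate on $C$. The sub-mean value inequality for $|G(z,\cdot)|^{2/\nu}$ bounds $G$ locally, uniformly in $z$, so Riemann's extension theorem applies. Thus both forms extend. Since the first is now holomorphic over all of $C$, the second vanishes wherever $u=c$.
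\end{proof}

\section{The Viehweg--Zuo construction over a plane domain}\label{S3}

In this section $C\subset\C$ is a domain with coordinate $z$, $f:X\to C$ is a family, $L=K_{X/C}$, and $s\not\equiv0$ is a bounded section of $L^\nu$.

\subsection{Cyclic covering and Hodge bundles}

Let $Z$ be a Hironaka resolution of the reduced hypersurface $\{\xi\in L:\xi^\nu=s\}$; it may be disconnected. The map $\pi:Z\to X$ is \'etale of degree $\nu$ over $\{s\ne0\}$, and $\xi$ is a holomorphic section of $\pi^*L$. The map $g=f\circ\pi$ is proper, and it is projective over relatively compact open subsets of $C$. Its critical values form a closed discrete set $T\subset C$.

On $C\setminus T$ we have the Hodge bundles $E^k=R^kg_*\Omega^{n-k}_{Z/C}$, with fibres $H^{n-k,k}(Z_z)$. The Gauss--Manin derivative along $\partial/\partial z$ induces the Higgs field $\theta:E^k\to E^{k+1}$. We use three classical facts, for which see \cite{Gri}, \cite[\S7]{Sch73} and \cite{Voi}. Primitivity refers to any K\"ahler form on $Z$, chosen locally over $C$.
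\begin{itemize}
\item[(H1)] Up to sign, $\theta$ is the connecting homomorphism of
\[
0\to\Omega^{n-k-1}_{Z/C}\xrightarrow{\ dz\wedge\ }\Omega^{n-k}_Z\to\Omega^{n-k}_{Z/C}\to0 .
\]
It preserves primitive classes.
\item[(H2)] The Hodge norm $|e|=|\int_{Z_z}e\cup\bar e\,|^{1/2}$ of a primitive class $e\in E^k_z$ is the $L^2$ norm of its harmonic representative. So it is at most the $L^2$ norm of any Dolbeault representative.
\item[(H3)] (Griffiths' curvature formula.) If $e$ is a nowhere zero primitive holomorphic local section of $E^k$, and $\theta^*$ is the adjoint of $\theta$, then
\[
\lap\log|e|^2\ \ge\ \frac{|\theta^*e|^2-|\theta e|^2}{|e|^2}.
\]
\end{itemize}
Through the natural map $\pi^*L\to\Omega^n_{Z/C}$, the root $\xi$ defines a holomorphic section $e_0$ of $E^0$, and
\begin{equation}\label{root}
|e_0(z)|^2=\nu\int_{X_z}|s_z|^{2/\nu}=\nu\,\|s_z\|^{2/\nu}.
\end{equation}
We rescale $s$ so that $|e_0|\le1$.

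\subsection{Iteration of the Higgs field}

Put $e_k=\theta^ke_0$. Classes of type $(n,0)$ are primitive for every K\"ahler form, so all the $e_k$ are primitive. The next lemma is where the smoothness of $f$ over $T$ is used.

\begin{lem}\label{bound}
Each function $|e_k|$ is bounded near every point of $T$.
\end{lem}

\begin{proof}
Since $f$ is a submersion, there is a $C^\infty$ vector field $v$ of type $(1,0)$ on $X$ with $dz(v)=1$. Any form $\alpha$ with $dz\wedge\alpha=0$ satisfies $\alpha=dz\wedge(v\ctr\alpha)$. View the isomorphism $dz\wedge:L\to K_X$ as a holomorphic $L^{-1}$-valued $(n+1,0)$-form $\iota$. Define smooth $L^{-1}$-valued forms $\alpha_k$ of type $(n-k,k)$ on $X$ by
\[
\alpha_0=v\ctr\iota,\qquad \alpha_{k+1}=v\ctr\db\alpha_k .
\]
The form $dz\wedge\alpha_0=\iota$ is $\db$-closed. If $dz\wedge\alpha_k$ is $\db$-closed, then $dz\wedge\db\alpha_k=0$. Hence $\db\alpha_k=dz\wedge\alpha_{k+1}$, and this form is again $\db$-closed. By induction the last identity holds for all $k$.

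Now $\beta_k:=\xi\cdot\pi^*\alpha_k$ is an ordinary smooth form \emph{on all of $Z$}, and
\[
\db\beta_k=dz\wedge\beta_{k+1}.
\]
For $z\notin T$, the restriction of $\beta_0$ to $Z_z$ is $e_0(z)$. So by (H1) the restriction of $\beta_k$ is a Dolbeault representative of $\pm e_k(z)$. Let $\omega$ be a K\"ahler form on $Z$ over a neighbourhood of $z_0\in T$. By (H2),
\[
|e_k(z)|^2\le\sup_{Z_z}|\beta_k|^2_\omega\cdot\int_{Z_z}\frac{\omega^n}{n!}
\]
for $z\ne z_0$ near $z_0$. The first factor is bounded because $g$ is proper. The second is constant because $\omega$ is closed.
\end{proof}

\subsection{The curvature inequality}

Let $m\le n$ be the largest index with $e_m\not\equiv0$; the value $m=0$ is allowed. Set
\[
\Phi:=\sum_{k=0}^m(k+1)\log|e_k|^2,\qquad N:=\sum_{k=0}^mk(k+1).
\]
We normalize the Riesz measure of a subharmonic function so that $\log|z|$ has mass one.

\begin{prop}\label{curv}
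The function $\Phi$ extends to a subharmonic function on $C$, not identically $-\infty$, with the following properties.
\begin{enumerate}
\item Its Riesz measure has mass at least $2/\nu$ at each zero of $s$.
\item If $N=0$, then $\Phi\le0$. If $N>0$, then $\lap\Phi\ge e^{\Phi/N}$ in the sense of distributions.
\end{enumerate}
\end{prop}

\begin{proof}
We first work outside $T$ and the zeros of $e_0,\dots,e_m$, which together form a countable closed set. Put $q_k=|e_k|^2/|e_{k-1}|^2$ for $1\le k\le m$, and $q_0=q_{m+1}=0$. For $k\ge1$ we have
\[
|e_k|^2=\langle e_{k-1},\theta^*e_k\rangle\le|e_{k-1}|\,|\theta^*e_k| .
\]
So (H3) gives $\lap\log|e_k|^2\ge q_k-q_{k+1}$ for $0\le k\le m$. Summing,
\[
\lap\Phi\ \ge\ \sum_{k=0}^m(k+1)(q_k-q_{k+1})=q_1+\dots+q_m=:q\ \ge\ 0 .
\]
Hence $\Phi$ is subharmonic on $C\setminus T$. By Lemma~\ref{bound} it is bounded above near each point of $T$, so it extends subharmonically to $C$.

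If $z_0$ is a zero of $s$, then $z-z_0$ divides $s$, so $\|s_z\|\lesssim|z-z_0|$ near $z_0$. By \eqref{root} and Lemma~\ref{bound}, $\Phi\le\frac2\nu\log|z-z_0|+O(1)$. This proves (1).

If $N=0$, then $\Phi=\log|e_0|^2\le0$. If $N>0$, then $|e_k|^2=|e_0|^2q_1\cdots q_k\le q^k$, and so $e^\Phi\le q^N$. Thus $\lap\Phi\ge e^{\Phi/N}$ outside a countable closed set. As $\lap\Phi$ is a positive measure, the inequality holds on all of $C$.
\end{proof}

\section{Big Picard theorem via the Ahlfors--Schwarz lemma}\label{S4}

The Ahlfors--Schwarz lemma, in the form \cite[Lemma~3.2]{Dem}, reads as follows. Let $\psi$ be subharmonic on a disk of radius $\rho$, with $\lap\psi\ge\lambda e^\psi$ in the sense of distributions for some $\lambda>0$. Then $e^\psi\le2/(\lambda\rho^2)$ at the centre.

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Proposition~\ref{curv} with $C=\bD^*$. We claim that
\begin{equation}\label{ext}
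\Phi+2N\log|z|\quad\text{is bounded above near }0 .
\end{equation}
This is clear if $N=0$. If $N>0$ and $0<|z|<1/2$, apply the Ahlfors--Schwarz lemma to $\Phi/N$ on the disk with centre $z$ and radius $|z|$. It gives $e^{\Phi(z)/N}\le2N/|z|^2$, as claimed.

The function in \eqref{ext} therefore extends subharmonically to $\bD$. Its Riesz measure is finite on $\{|z|\le1/2\}$ and has mass at least $2/\nu$ at each zero of $s$. So this disk contains only finitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $\gamma$ is nonconstant. Replace $U$ and $\bar U$ by the Zariski closures of $\gamma(\bD^*)$ in them. They are then irreducible, and the preimage under $\gamma$ of any proper Zariski closed subset is discrete. The family has maximal variation by Lemma~\ref{var}.

Let $\varphi\in\C(U)$, and suppose that $u=\varphi\circ\gamma$ has an essential singularity at $0$. By the Casorati--Weierstrass theorem, the open sets $u(\{0<|z|<1/j\})$ are dense in $\bP^1$. By Baire's theorem they have a common point $c\in\C$, so $u^{-1}(c)$ accumulates at $0$. But Proposition~\ref{forms} and Lemma~\ref{pull} give a nonzero bounded form on $V\times_U\bD^*$ with a zero at each point of $u^{-1}(c)$. This contradicts Theorem~\ref{A}.

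Hence $\varphi\mapsto\varphi\circ\gamma$ embeds $\C(U)$ in the fraction field of the discrete valuation ring $\C\{z\}$ of convergent power series. By the valuative criterion of properness, the coordinate ring of some affine open subset of $\bar U$ is mapped into $\C\{z\}$. The coordinates of $\gamma$ in this affine chart are thus holomorphic at $0$, and they define the extension.

Finally, let $\gamma$ be a holomorphic map from an algebraic curve to $U$. By what we have shown, it extends to the smooth completion of the normalization of the curve, and this extension is algebraic by GAGA. So the graph of $\gamma$ is algebraic, and hence so is $\gamma$.
\end{proof}

\begin{rmk}
We have not used the criterion of \cite{DLSZ}, but the argument for Theorem~\ref{A} proves it too. Let $(X,\omega)$ be a projective manifold with a K\"ahler form, $D=\sum D_i$ a simple normal crossing divisor, and $h$ a continuous Finsler pseudometric on $T_X(-\log D)$. The criterion says that a holomorphic map $\gamma:\bD^*\to X\setminus D$ extends over $0$ if $|\gamma'|_h\not\equiv0$ and $dd^c\log|\gamma'|^2_h\ge\gamma^*\omega$.

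Following \cite{VZ03,DLSZ}, let $\ell_i=-\log|\sigma_i|^2$, where the section $\sigma_i$ defines $D_i$. Scale the metrics so that $\ell_i\ge1$ and $2\sum dd^c\ell_i/\ell_i\le\omega/2$ on $X\setminus D$. Then $\psi=\log|\gamma'|_h^2-2\sum\log(\ell_i\circ\gamma)$ satisfies
\[
dd^c\psi\ \ge\ \gamma^*\Big(\frac\omega2+2\sum\frac{d\ell_i\wedge d^c\ell_i}{\ell_i^2}\Big)\ \gtrsim\ e^\psi\,dd^c|z|^2,
\]
because $\omega+\sum d\ell_i\wedge d^c\ell_i$ is a Hermitian metric on $T_X(-\log D)$ and so dominates a multiple of $h^2$. As above, $\psi+2\log|z|$ extends subharmonically to $\bD$. Hence $\gamma^*\omega$ has finite mass near $0$, and a punctured disk of finite area in a projective manifold extends (see \cite[Remark~4.7.4]{NW}).
\end{rmk}

\section{Algebraic hyperbolicity via counting zeros}\label{S5}

\begin{proof}[Proof of Theorem~\ref{D}]
By Noetherian induction we may assume that $U$ is irreducible, and treat only the curves that meet a dense Zariski open set of our choice. Choose homogeneous coordinates with $x_0\not\equiv0$ on $U$. By Lemma~\ref{var}, Proposition~\ref{forms} applies to each $\varphi_j=x_j/x_0$. It gives $\nu_j$-canonical forms over a common open set $U^\circ\subset\{x_0\ne0\}$. Let $C=\bar C\setminus P$, suppose that $\bar\gamma(C)$ meets $U^\circ$, and put $u_j=\varphi_j\circ\bar\gamma$.

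Suppose that $u_j$ is nonconstant. For general $c$, Lemma~\ref{pull} gives a nonzero bounded $\nu_j$-canonical form over $C$ with at least $\deg u_j$ zeros. Carry out the construction of Section~\ref{S3} for this form. The objects $Z$, $e_0$, $m$ and $N$ are defined globally over $C$, and Proposition~\ref{curv} holds in each coordinate chart. The tensors $e_k\,dz^k$ do not depend on the coordinate, so neither does $e^\Phi|dz|^{2N}$. Thus the functions $\Phi$ are the local weights of a singular metric on $K_C^N$. By \eqref{ext}, it extends to a metric on $K_{\bar C}(P)^N$ with subharmonic weights. The total Riesz mass of these weights is twice the degree of the bundle, so
\[
N\big(2g(\bar C)-2+|P|\big)\ \ge\ \frac{\deg u_j}{\nu_j}.
\]
Some $u_j$ is nonconstant, so $2g(\bar C)-2+|P|>0$. Since $N\le n(n+1)(n+2)/3$, we conclude that
\[
\deg\bar\gamma^*\mathcal O(1)\le\sum_j\deg u_j\le\frac{n(n+1)(n+2)}3\Big(\sum_j\nu_j\Big)\big(2g(\bar C)-2+|P|\big).\qedhere
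\]
\end{proof}

\end{document}
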